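\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\bH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Embedding between the Hardy and the Dirichlet spaces]{Multi-parameter embedding between the Hardy and the Dirichlet spaces, and the limits of the box test}
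\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang described the Carleson measures for the separately harmonic Hardy space of the polydisc by a test on open sets. For the Dirichlet spaces, Paparizos and Psaromiligkos recently proved that a test on single boxes suffices in every dimension. We give one criterion for the whole closed scale of separately harmonic spaces joining these two cases. It uses unions of boxes in the Hardy variables and one box in all the others. Single boxes suffice if and only if there is at most one Hardy variable. We also show that the box theorem does not extend to the whole scale of holomorphic weighted Dirichlet spaces. For every positive weight exponent it fails in all large dimensions, even when the test uses the holomorphic kernel itself, and counterexamples exist already on $\bD^4$.
\end{abstract}
\maketitle

\section{Introduction and Notations}\label{intro}

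For $z\in\bD^d$ and $n\in\bZ^d$ put $z^{[n]}=\prod_j z_j^{n_j}$, where $z_j^{n_j}$ stands for $\bar z_j^{|n_j|}$ if $n_j<0$. Fix $s\in[0,1]^d$ and put $\la n\ra^s=\prod_j(|n_j|+1)^{s_j}$. The space $h_s$ consists of the separately harmonic functions $f=\sum_n c_nz^{[n]}$ with
$$\|f\|_s^2=\sum_{n\in\bZ^d}|c_n|^2\la n\ra^s<\infty,$$
and $\cH_s$ is its subspace of holomorphic functions. Thus $s=0$ gives the Hardy spaces and $s=(1,\dots,1)$ gives the Dirichlet spaces. We call $z_j$ a \textbf{Hardy variable} if $s_j=0$. Let $m$ be the number of Hardy variables. We list them first and write $z=(z',z'')\in\bD^m\times\bD^{d-m}$.

For a half-open arc $I\subset\bT$ of normalized length $|I|$, let $S(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$. A \textbf{box} is a product of such sets. For a complex measure $\nu$ on $\bD^d$ put $\hat\nu(n)=\int\overline{z^{[n]}}\,d\nu$, and define the \textbf{energies}
$$\cE_s[\nu]=\sum_{n\in\bZ^d}\frac{|\hat\nu(n)|^2}{\la n\ra^s},\qquad \cE_s^+[\nu]=\sum_{n_1,\dots,n_d\ge0}\frac{|\hat\nu(n)|^2}{\la n\ra^s}.$$
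Throughout, $\mu$ is a finite positive measure and $\mu|E$ is its restriction to $E$. We write $[\mu]_{h_s}$ for the best constant in the embedding $\int|f|^2d\mu\le C\|f\|_s^2$, $f\in h_s$, and similarly $[\mu]_{\cH_s}$. By duality, these are also the best constants in
\begin{equation}\label{dual}
\cE_s[\vf\mu]\le C\|\vf\|^2_{L^2(\mu)}\qquad\text{and}\qquad \cE^+_s[\vf\mu]\le C\|\vf\|^2_{L^2(\mu)},
\end{equation}
respectively. Implied constants depend only on $d$ and $s$.

\begin{defin}
Consider the inequality
\begin{equation}\label{test}
\cE_s[\mu|E]\le C\mu(E).
\end{equation}
We say that $\mu$ satisfies
\begin{itemize}
\item the \textbf{box condition} if \eqref{test} holds for all boxes $E$;
\item the \textbf{mixed Carleson condition} if \eqref{test} holds for all $E=U\times S$, where $U$ is a finite union of boxes in $\bD^m$ and $S$ is a single box in $\bD^{d-m}$;
\item the \textbf{restricted energy condition} if \eqref{test} holds for all Borel sets $E$.
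\end{itemize}
\end{defin}

Our main result covers every $d$ and every $s\in[0,1]^d$.

\begin{theorem}\label{main}
The following are equivalent, with comparable constants:
\begin{enumerate}
\item $\mu$ satisfies the mixed Carleson condition;
\item $\mu$ satisfies the restricted energy condition;
\item $h_s$ embeds into $L^2(\mu)$.
\end{enumerate}
If $m\le1$, they are also equivalent to the box condition. If $m\ge2$, the box condition does not imply them.
\end{theorem}

Taking $\vf=\one_E$ in \eqref{dual} gives \textit{(3)} $\Rightarrow$ \textit{(2)}, and \textit{(2)} $\Rightarrow$ \textit{(1)} is trivial. What has to be proved is \textit{(1)} $\Rightarrow$ \textit{(3)}, together with the two statements on boxes.

The two extreme cases are known. For $m=d$ the embedding was characterized by Chang \cite{Ch}, after Carleson \cite{Ca2} had shown that the masses of single boxes do not control it. For $m=0$ and $d=2$, the unweighted case was settled by capacity in \cite{AMPS} and by the restricted energy condition in \cite{AHMV}. The box condition was then shown to suffice for $d=2$ in \cite{AMPVZ}, for $d=3$ in \cite{MPVZ}, and for all $d$ by Paparizos and Psaromiligkos \cite{PP}. These results do not reach the case $0<m<d$, because the Poisson kernel is not comparable to a tree kernel; see \cite[Section 2]{MPVZ}. Theorem \ref{main} locates the boundary between the two theories: Carleson's obstruction needs two Hardy variables.

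One might expect to handle a single Hardy variable by applying Carleson's theorem \cite{Ca1} in that variable and the Dirichlet theory in the others. This does not work, even on the bidisc.

\begin{theorem}\label{products}
There is a finite measure $\mu$ on $\bD^2$ such that the measures $|I|^{-1}\mu(S(I)\times\cdot\,)$ are uniformly Carleson for the Dirichlet space $h_1$ of the disc, but $h_{(0,1)}$ does not embed into $L^2(\mu)$.
\end{theorem}

By Carleson's theorem, this $\mu$ satisfies the embedding inequality for all products $f(z_1)g(z_2)$. The corresponding failure for general operator-valued measures is due to Nazarov, Treil and Volberg \cite{NTV}. Here the measure is scalar.

\subsection{Holomorphic spaces}

Clearly $[\mu]_{\cH_s}\le[\mu]_{h_s}$. If $\mu$ is invariant under each of the maps $z_j\mapsto\bar z_j$, $j=2,\dots,d$, then also
\begin{equation}\label{sym}
[\mu]_{h_s}\le2^d[\mu]_{\cH_s}.
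\end{equation}
Indeed, split $f\in h_s$ into $2^d$ orthogonal parts according to the signs of the $n_j$. Each part, or its complex conjugate, becomes holomorphic after some of $z_2,\dots,z_d$ are conjugated. This observation is due to Chalmoukis and Dayan; see \cite[Section 3.5]{LPR}. So Theorem \ref{main} describes the symmetric Carleson measures for every $\cH_s$.

For general $\mu$, the reduction of the holomorphic problem to trees in \cite[Section 2]{MPVZ} requires all $s_j$ to be close to $1$, and the remaining weighted Dirichlet spaces are left open there. The natural candidate for a criterion is the \textbf{holomorphic box condition}
\begin{equation}\label{holbox}
\cE_s^+[\mu|S]\le C\mu(S)\quad\text{for all boxes }S.
\end{equation}
It is necessary by \eqref{dual}, and it retains all the cancellation in the kernel. We show that it is not sufficient.

\begin{defin}
A set $A\subset\{1,\dots,d\}$ is \textbf{heavy} if $\sum_{j\in A}(1-s_j)\ge1$. Let $\kappa(s)$ be the largest number of pairwise disjoint heavy sets.
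\end{defin}

\begin{theorem}\label{holo}
If $\kappa(s)\ge2$, there is a finite measure $\mu$ on $\bD^d$ which satisfies \eqref{holbox}, but for which $\cH_s$ does not embed into $L^2(\mu)$. Moreover, for every $r<1$ close to $1$ there is a measure $\mu$ on $r\overline{\bD}{}^d$ which satisfies \eqref{holbox} with $C=1$ and has
$$[\mu]_{\cH_s}\gtrsim\Big(\log\log\frac1{1-r}\Big)^{\frac12\lfloor\kappa(s)/2\rfloor}.$$
\end{theorem}

If all $s_j$ equal the same number $s_0<1$, the theorem applies as soon as $\lfloor d/2\rfloor(1-s_0)\ge1$. For $d=4$ it applies to all $s_0\le1/2$. So Carleson's obstruction occurs in holomorphic spaces that have no Hardy variable at all. The reason is that a heavy set of variables can imitate one Hardy variable.

We do not obtain a criterion for general measures on the holomorphic spaces. In view of Theorem \ref{main} we expect \eqref{holbox} to be sufficient when $\kappa(s)\le1$, but we do not prove this.

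\subsection{Structure of the Paper}

In Section \ref{disc} we state a discrete embedding theorem and deduce from it the positive part of Theorem \ref{main}. Section \ref{tree} proves the discrete theorem. The main tool is the trace argument of \cite{PP}, which we apply to Haar coefficients in the Hardy variables and to sums over descendants in the others. Section \ref{prod} proves Theorem \ref{products}. Section \ref{quilt} builds a measure on the bidisc that completes the proof of Theorem \ref{main}. Section \ref{transfer} transfers this measure to the spaces $\cH_s$ and proves Theorem \ref{holo}.

\section{Embedding theorem on the polydisc}\label{disc}

\subsection{The discrete model}

Fix a depth $N$. Let $\cR$ be the set of dyadic rectangles in $\bT^m$ whose sides are at least $2^{-N}$, and put $\chi_R=\one_R/|R|$. Let $\cT=T_1\times\dots\times T_l$ be a product of finite rooted trees, ordered so that the root is the largest element. Let $w(\al)=\prod_jw_j(\al_j)\ge0$ be a product weight on $\cT$.

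We consider families $f=(f_\al)_{\al\in\cT}$ of real functions on $\bT^m$ that are constant on the smallest rectangles, with $\|f\|^2=\sum_\al\|f_\al\|_2^2$. For such $f$, and for a measure $\nu$ on $\cR\times\cT$, put
$$\bH f(R,\beta)=\sum_{\al\ge\beta}\sqrt{w(\al)}\,\la f_\al,\chi_R\ra,\qquad \bB_\al\nu=\sum_{R\in\cR}\sum_{\beta\le\al}\nu(R,\beta)\chi_R .$$
These are dual: $\int\bH f\,d\nu=\sum_\al\sqrt{w(\al)}\la f_\al,\bB_\al\nu\ra$. If $\Omega$ is a union of rectangles from $\cR$ and $\gamma\in\cT$, let
$$V(\Omega,\gamma)=\{(R,\beta):R\subset\Omega,\ \beta\le\gamma\}.$$

\begin{theorem}\label{core}
Let $\mu$ be a measure on $\cR\times\cT$. Suppose that for all $V=V(\Omega,\gamma)$,
\begin{equation}\label{dtest}
\sum_{\al\le\gamma}w(\al)\|\bB_\al(\mu|V)\|_2^2\le B\mu(V).
\end{equation}
Then $\int(\bH f)^2d\mu\le C_m4^lB\|f\|^2$, where $C_m$ depends only on $m$.
\end{theorem}

\begin{remark}\label{onearc}
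If $m=1$, then $\Omega$ is the disjoint union of its maximal dyadic arcs, and both sides of \eqref{dtest} are additive over these arcs. So it is enough to assume \eqref{dtest} for single arcs.
\end{remark}

\subsection{Comparison of energies}

The reproducing kernel of $h_s$ is $k_s(z,\zeta)=\prod_jk_{s_j}(z_j,\zeta_j)$. In one variable, $k_0(z,\zeta)=\la P_z,P_\zeta\ra$, where $P_z$ is the Poisson kernel on $\bT$. For $0<s\le1$,
\begin{equation}\label{kernel}
k_s(z,\zeta)=\frac1{\Gamma(s)}\int_0^\infty k_0(e^{-t}z,\zeta)\,e^{-t}t^{s-1}dt\asymp\sum_{i\ge0:\ 2^{1-i}\ge|1-z\bar\zeta|}2^{i(1-s)}.
\end{equation}
In particular all these kernels are positive. If $\nu$ has compact support, then $\cE_s[\nu]=\iint k_s\,d\nu\,d\bar\nu$. For every finite positive $\nu$ we have $\iint k_s\,d\nu\,d\nu\le\cE_s[\nu]$, by Fatou's lemma applied to $k_s(rz,r\zeta)$.

Let $\cD=(\cD_1,\dots,\cD_d)$ be independent random rotations of the dyadic lattice. For $z'\in\bD^m$, let $R(z')$ be the smallest dyadic rectangle whose box contains $z'$. For a dyadic rectangle $\al=\prod_{j>m}I_j$, let $S(\al)$ be its box and put $w(\al)=\prod_{j>m}|I_j|^{s_j-1}$. Define
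$$\cE^{\cD}[\nu]=\sum_\al w(\al)\Big\|\int_{\bD^m\times S(\al)}\chi_{R(z')}\,d\nu(z)\Big\|^2_{L^2(\bT^m)}.$$

\begin{lemma}\label{compare}
Let $\nu$ be a finite positive measure. Then $\cE^\cD[\nu]\lesssim\cE_s[\nu]$ for every $\cD$. If $\nu$ has compact support, then $\cE_s[\nu]\lesssim\mathbb E\,\cE^\cD[\nu]$.
\end{lemma}

\begin{proof}
For the variables $z''$ this is the usual comparison; see \cite[Section 2]{MPVZ}. If $z,\zeta\in S(I)$, then $|1-z\bar\zeta|\lesssim|I|$. Conversely, if $2^{-i}$ exceeds a large multiple of $|1-z\bar\zeta|$, or if $i=0$, then with probability at least $1/2$ both points lie in one $S(I)$ with $|I|=2^{-i}$. By \eqref{kernel}, the kernel
$$\sum_\al w(\al)\one_{S(\al)}(z'')\one_{S(\al)}(\zeta'')$$
is therefore $\lesssim\prod_{j>m}k_{s_j}(z_j,\zeta_j)$, and its mean is comparable to this product.

For the variables $z'$ we have $\chi_{R(z')}\lesssim P_{z'}$, where $P_{z'}$ is the product Poisson kernel. This proves the first claim. Let $M$ be the composition of the Hardy--Littlewood maximal operators in the $m$ variables. For $g\ge0$,
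$$\la g,P_{z'}\ra\lesssim\inf_{R(z')}Mg\le\la Mg,\chi_{R(z')}\ra.$$
By duality, $\|\int P_{z'}\,d\nu'\|_2\lesssim\|\int\chi_{R(z')}\,d\nu'\|_2$ for every positive $\nu'$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem \ref{main}]
Assume \textit{(1)} with constant $B$. Since $k_s>0$, it is enough to prove the first inequality in \eqref{dual} for bounded $\vf\ge0$ with compact support. Choose $N$ so that $1-|z_j|>2^{-N}$ for all $j$ on the support of $\vf$.

Fix $\cD$, and cut all its trees at depth $N$. Let $\pi(z)\in\cR\times\cT$ be the smallest remaining rectangle whose box contains $z$, and put $\tilde\mu=\pi_*\mu$. The set $\pi^{-1}V(\Omega,\gamma)$ has the form $U\times S(\gamma)$, where $U$ is a finite union of boxes. Cutting the trees replaces $\chi_{R(z')}$ by a fixed conditional expectation of it, and it removes some terms $\al$. Hence the left side of \eqref{dtest} for $\tilde\mu$ is at most $\cE^\cD[\mu|U\times S(\gamma)]$. By Lemma \ref{compare}, $\tilde\mu$ satisfies \eqref{dtest} with constant $\lesssim B$. If $m\le1$, Remark \ref{onearc} shows that only the box condition is needed here.

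Now $\pi_*(\vf\mu)=\tilde\vf\tilde\mu$, where $\|\tilde\vf\|_{L^2(\tilde\mu)}\le\|\vf\|_{L^2(\mu)}$. By the choice of $N$ and the dual form of Theorem \ref{core},
$$\cE^\cD[\vf\mu]=\sum_{\al\in\cT}w(\al)\|\bB_\al(\tilde\vf\tilde\mu)\|_2^2\lesssim B\|\vf\|^2_{L^2(\mu)}.$$
Averaging over $\cD$ and using Lemma \ref{compare} gives \textit{(3)}.
\end{proof}

\section{Proof that the mixed Carleson condition implies the discrete embedding}\label{tree}

We first need an abstract form of the trace lemma of Paparizos and Psaromiligkos \cite[Section 2]{PP}. They state it for trees, but their argument uses only that certain inner products are nonnegative. It therefore applies to the functions $\chi_R$ as well.

\begin{lemma}\label{mixed}
Let $(p_a)$ and $(q_b)$ be finite families in finite-dimensional real Hilbert spaces $H_1$ and $H_2$, with $\la p_a,p_{a'}\ra\ge0$ and $\la q_b,q_{b'}\ra\ge0$ for all indices. Let $g(a,b)\ge0$, and suppose that
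$$\sum_{a,b}g(a,b)^2\la\Phi,p_a\otimes q_b\ra^2\le\Gamma\|\Phi\|^2,\qquad\Phi\in H_1\otimes H_2.$$
Then for all $u_b\in H_1$ and $v_a\in H_2$,
$$\sum_{a,b}g(a,b)\la u_b,p_a\ra\la v_a,q_b\ra\le\Gamma^{1/2}\Big(\sum_b\|u_b\|^2\Big)^{1/2}\Big(\sum_a\|v_a\|^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $\delta_a$ and $\delta_b$ be the standard basis vectors, and put
$$X=\sum_{a,b}g(a,b)\,(p_a\otimes\delta_b)(\delta_a\otimes q_b)^*,\qquad Y=\sum_{a,b}g(a,b)^2(p_a\otimes q_b)(p_a\otimes q_b)^*.$$
We know that $\|Y\|\le\Gamma$, and we need $\|X\|^2\le\Gamma$. For sequences $(a_i)$ and $(b_i)$ indexed by $\bZ/k\bZ$, let $W=\prod_i\la p_{a_i},p_{a_{i+1}}\ra\la q_{b_i},q_{b_{i+1}}\ra\ge0$. Multiplying out and summing over all such sequences, we get
$$\Tr(XX^*)^k=\sum W\prod_ig(a_i,b_i)\prod_ig(a_i,b_{i+1}),\qquad \Tr Y^k=\sum W\prod_ig(a_i,b_i)^2.$$
The weight $W$ does not change when $(b_i)$ alone is shifted cyclically. So the Cauchy--Schwarz inequality gives $\Tr(XX^*)^k\le\Tr Y^k$. Take $k$-th roots and let $k\to\infty$.
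\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
We use induction on $m$. The argument includes the base case $m=0$, in which $\cR$ is a point and there are no diagonal terms. Let $\cC$ be the best constant in the embedding. It is finite because all the sets involved are finite.

Write $\al\sim\al'$ if $\al$ and $\al'$ are comparable in every coordinate, and let $\al\wedge\al'$ be their coordinatewise minimum. Then
\begin{equation}\label{expand}
\int(\bH f)^2d\mu=\sum_{\al\sim\al'}\sqrt{w(\al)w(\al')}\sum_R\sum_{\beta\le\al\wedge\al'}\mu(R,\beta)\,\la f_\al\otimes f_{\al'},\chi_R\otimes\chi_R\ra .
\end{equation}

\subsubsection*{Part 1: removing the diagonal terms}
Let $h_J$, $|J|>2^{-N}$, be the normalized Haar functions. If $J'$ is a child of $J$, then $\chi_{J'}=\chi_J+\la\chi_{J'},h_J\ra h_J$ and $\la\chi_{J'},h_J\ra^2=|J|^{-1}$. Also $\la\chi_I,h_J\ra=0$ unless $I\subsetneq J$. Telescoping gives $\chi_I\otimes\chi_I=\Lambda_I+\Delta_I$, where
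$$\Lambda_I=\sum_J\la\chi_I,h_J\ra(h_J\otimes\chi_J+\chi_J\otimes h_J),\qquad \Delta_I=1\otimes1+\sum_{J\supsetneq I}|J|^{-1}h_J\otimes h_J.$$
Let $R=I_1\times\dots\times I_m$. Let $\mathcal P$ be the sum \eqref{expand} with every $\chi_{I_j}\otimes\chi_{I_j}$ replaced by $\Lambda_{I_j}$. For $D\subset\{1,\dots,m\}$, let $\mathcal S_D$ be the same sum with $\chi_{I_j}\otimes\chi_{I_j}$ replaced by $\Delta_{I_j}$ for $j\in D$ only. By inclusion and exclusion,
\begin{equation}\label{split}
\int(\bH f)^2d\mu=\mathcal P+\sum_{D\ne\emptyset}(-1)^{|D|+1}\mathcal S_D .
\end{equation}

Fix $D\neq\emptyset$. Let $h$ run over the tensor Haar basis in the variables $D$, constant factors included. Let $P=P(h)$ be the rectangle that supports $h$, and let $f^h$ be the partial Haar coefficient of $f$. Define a measure in the remaining variables by
$$\mu^P(R',\beta)=\frac1{|P|}\sum_{R''\subset P}\mu(R''\times R',\beta).$$
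The formula for $\Delta_I$ shows that $0\le\mathcal S_D\le\sum_h\int(\bH f^h)^2d\mu^{P(h)}$.

Each $\mu^P$ satisfies \eqref{dtest} with the same constant $B$. Indeed, let $V'=V(\Omega',\gamma)$ and $V=V(P\times\Omega',\gamma)$. Then $\bB_\al(\mu^P|V')$ is the mean of $\bB_\al(\mu|V)$ over $P$, so its squared norm is at most $|P|^{-1}\|\bB_\al(\mu|V)\|_2^2$. Moreover $\mu^P(V')=|P|^{-1}\mu(V)$. By the induction hypothesis and Parseval's identity,
\begin{equation}\label{diag}
0\le\mathcal S_D\le C_{m-|D|}4^lB\|f\|^2 .
\end{equation}

\subsubsection*{Part 2: the main paraproduct}
For $J\in\cR$ with all sides larger than $2^{-N}$, let $h_J$ be the tensor Haar function, and put
$$g(J,\gamma)=\sqrt{w(\gamma)}\,|\la\bB_\gamma\mu,h_J\ra| .$$
We claim that
\begin{equation}\label{para}
\sum_{J,\gamma}g(J,\gamma)^2\,\bH\Phi(J,\gamma)^2\le4^mB\,\cC\,\|\Phi\|^2 .
\end{equation}
Let $V=V(\Omega,\gamma_0)$ and $(J,\gamma)\in V$. Only rectangles inside $J$ contribute to $\la\bB_\gamma\mu,h_J\ra$, so this number equals $\la\bB_\gamma(\mu|V),h_J\ra$. Bessel's inequality and \eqref{dtest} give
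\begin{equation}\label{dom}
\sum_{(J,\gamma)\in V}g(J,\gamma)^2\le B\mu(V).
\end{equation}
Let $\Phi^*_\al$ be the strong dyadic maximal function of $\Phi_\al$, so that $\|\Phi^*\|\le2^m\|\Phi\|$. Put
$$G(R,\beta)=\sum_{\al\ge\beta}\sqrt{w(\al)}\min_R\Phi_\al^*.$$
Then $|\bH\Phi|\le G\le\bH\Phi^*$. With $\Omega_{\al,t}=\{\Phi^*_\al>t\}$ we have
$$G^2=\sum_{\al\sim\al'}\sqrt{w(\al)w(\al')}\int_0^\infty\!\!\int_0^\infty\one_{V(\Omega_{\al,t}\cap\,\Omega_{\al',t'},\ \al\wedge\al')}\,dt\,dt'.$$
So \eqref{dom} yields $\sum g^2G^2\le B\int G^2d\mu\le B\,\cC\|\Phi^*\|^2$. This proves \eqref{para}.

\subsubsection*{Part 3: the mixed paraproducts}
Expanding the factors $\Lambda_{I_j}$, we get
$$\mathcal P=\sum_{A\subset\{1,\dots,m\}}\ \sum_{\al\sim\al'}\sqrt{w(\al)w(\al')}\sum_J\la\bB_{\al\wedge\al'}\mu,h_J\ra\la f_\al,\chi_{J_A}\otimes h_{J_{A^c}}\ra\la f_{\al'},h_{J_A}\otimes\chi_{J_{A^c}}\ra .$$
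Take absolute values term by term. Every pair $\al\sim\al'$ can be written, for some $E\subset\{1,\dots,l\}$, as
$$\al=(\xi,\gamma_{E^c}),\qquad\al'=(\gamma_E,\eta),\qquad\xi\ge\gamma_E,\quad\eta\ge\gamma_{E^c},$$
where $\gamma=\al\wedge\al'$. Since $w$ is a product weight, $w(\al)w(\al')=w(\gamma)w(\xi)w(\eta)$. Here $w(\xi)$ and $w(\eta)$ are the products over $E$ and $E^c$.

Fix $A$ and $E$. Put $a=(J_A,\gamma_E)$ and $b=(J_{A^c},\gamma_{E^c})$. Define functions of $x\in\bT^A$ and $\xi\in\prod_{j\in E}T_j$ by
$$p_a(x,\xi)=\chi_{J_A}(x)\sqrt{w(\xi)}\,\one_{\{\xi\ge\gamma_E\}},\qquad u_b(x,\xi)=\Big|\int f_{(\xi,\gamma_{E^c})}(x,y)h_{J_{A^c}}(y)\,dy\Big|.$$
Define $q_b$ and $v_a$ in the same way in the complementary variables. By Bessel's inequality, $\sum_b\|u_b\|^2$ and $\sum_a\|v_a\|^2$ are at most $\|f\|^2$. The terms that belong to $A$ and $E$ add up to at most
$$\sum_{a,b}g(J,\gamma)\la u_b,p_a\ra\la v_a,q_b\ra .$$
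The functions $p_a$ and $q_b$ are nonnegative, and $\la\Phi,p_a\otimes q_b\ra=\bH\Phi(J,\gamma)$. Hence \eqref{para} is the hypothesis of Lemma \ref{mixed} with $\Gamma=4^mB\,\cC$. There are $2^{m+l}$ choices of $A$ and $E$, so
$$|\mathcal P|\le2^{2m+l}(B\,\cC)^{1/2}\|f\|^2 .$$
Together with \eqref{split} and \eqref{diag}, this gives
$$\cC\le2^{2m+l}(B\,\cC)^{1/2}+4^lB\sum_{D\ne\emptyset}C_{m-|D|}.$$
The theorem follows with $C_m=16^m+2\sum_{D\ne\emptyset}C_{m-|D|}$.
\end{proof}

\section{Testing on products is not enough}\label{prod}

The measure below places a thin set in the second variable, and reveals its branches one at a time as we descend in the first variable. The idea was suggested by lower bounds for online covering, such as Meyerson's \cite{Me}.

\begin{proof}[Proof of Theorem \ref{products}]
Take a full binary tree of height $K$. Give each vertex $v$ of depth $j\ge1$ a block of $2^j$ consecutive positive integers. Lay out these blocks in depth-first order: a vertex comes first, then its left subtree, then its right subtree.

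For $x\in[0,1)$, read the binary digits of $x$ in the blocks along the path from the root to $v$. Let $J_v(x)$ be the dyadic arc with this address. Its generation is $2^{j+1}-2$. For a leaf $\ell$, let $t_\ell$ be the last integer in its block. Put
$$z_\ell(x)=(1-2^{-t_\ell})e^{2\pi ix},\qquad\zeta_\ell(x)=(1-|J_\ell(x)|)\,c_\ell(x),$$
where $c_\ell(x)\in\bT$ is the midpoint of $J_\ell(x)$. Let $\mu_K$ be the average over the $2^K$ leaves of the images of $dx$ under $(z_\ell,\zeta_\ell)$. It has mass $1$.

\subsubsection*{Part 1: the energy is large}
The arc $J_\ell(x)$ depends only on the first $t_\ell$ digits of $x$. For the standard lattice we therefore have
$$\cE^\cD[\mu_K]=\sum_J\int_0^1\big(2^{-K}\#\{\ell:J_\ell(x)\subset J\}\big)^2dx .$$
Fix $1\le j\le K$ and one of the $2^j$ generations in $(2^j-2,\,2^{j+1}-2]$. All leaves below a given vertex of depth $j$ fall into the same arc $J$ of that generation. So the generation contributes at least $2^j\cdot4^{-j}$. Thus $\cE^\cD[\mu_K]\ge K$. By Lemma \ref{compare} and \eqref{dual}, $[\mu_K]_{h_{(0,1)}}\gtrsim K$.

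\subsubsection*{Part 2: the slices are Carleson}
It is enough to consider a dyadic arc $I$, say with $|I|=2^{-t}$. The slice $\nu=|I|^{-1}\mu_K(S(I)\times\cdot\,)$ is $2^{-K}$ times the sum, over the leaves with $t_\ell\ge t$, of the laws of $\zeta_\ell(x)$ given the first $t$ digits of $x$.

Let $v$ be the vertex whose block contains $t$, with $v$ the root if $t=0$. If there is no such vertex, then $\nu=0$. Otherwise each leaf with $t_\ell\ge t$ lies below $v$, or below the right sibling of a vertex on the path to $v$. Grouping the leaves accordingly, we write $\nu$ as a sum of pieces $2^{-i}\lambda$, with at most two pieces for each $i$. Here $i$ is the depth of the vertex in question, and $\lambda$ is the uniform distribution on the possible points $\zeta_\ell$ over some dyadic arc $J$ with $|J|\ge2^{-2^{i+1}}$.

By \eqref{kernel}, $k_1(\zeta,\zeta')\lesssim\log(4/|1-\zeta\bar\zeta'|)$. Hence
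$$\sup_\zeta\int k_1(\zeta,\zeta')^2\,d\lambda(\zeta')\lesssim\log^2\frac4{|J|}\lesssim4^i .$$
Consider the operator with kernel $k_1$ between the $L^2$ spaces of two pieces, with indices $i$ and $i'$. Its Hilbert--Schmidt norm is $\lesssim2^{-(i+i')/2}\,2^{\min(i,i')}=2^{-|i-i'|/2}$. By Schur's test, $[\nu]_{h_1}\lesssim1$.

The measure $\mu=\sum_{i\ge1}2^{-i}\mu_{4^i}$ now has both required properties.
\end{proof}

\section{A measure on the bidisc which passes the box test}\label{quilt}

A \textbf{polar rectangle} is a product of two sets of the form $\{r\xi:\xi\in I,\ 1-\eta\le r<1\}$, where $I$ is an arc and $0<\eta\le1$ is arbitrary. Boxes in $\bD^2$ are special cases. The extra freedom is needed in Section \ref{transfer}.

\begin{lemma}\label{rho}
Let $L\ge1$ and $N=2^{L+1}-2$. There is a measure $\rho=\rho_L$ on $(1-2^{-N})\overline{\bD}{}^2$, of mass at most $3$, such that
\begin{equation}\label{polar}
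\cE_0[\rho|\Pi]\lesssim\rho(\Pi)\quad\text{for all polar rectangles }\Pi,
\end{equation}
while $[\rho]_{\cH_0}\gtrsim\sqrt L$.
\end{lemma}

The sets in the proof form a version of Carleson's quilt \cite{Ca2}. Their description by two depth-first orders and a critical branching process follows Limani, Perfekt and Rydhe \cite[Section 2.3]{LPR}.

\begin{proof}
Take a full binary tree of height $L$. Number its $N$ non-root vertices in depth-first order, parents first, in two ways. The numbering $\iota$ visits left subtrees first, and $\iota'$ visits right subtrees first.

For $(x,y)\in[0,1)^2$, call $v$ \emph{open} if digit number $\iota(v)$ of $x$ equals digit number $\iota'(v)$ of $y$. These events are independent and have probability $1/2$. For a leaf $\ell$, let $E_\ell$ be the set where all non-root vertices on the path to $\ell$ are open. Then $|E_\ell|=2^{-L}$, and $E_\ell$ is a union of dyadic rectangles of size $2^{-\iota(\ell)}\times2^{-\iota'(\ell)}$.

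For a vertex $u$ of height $h$, let $Z_u$ be the number of leaves joined to $u$ by a path whose vertices below $u$ are all open. This is generation $h$ of a branching process with mean $1$ and variance $1/2$, so $\mathbb EZ_u^2=1+h/2$. The probabilities $\theta_h=\mathbb P(Z_u>0)$ satisfy $\theta_{h+1}=\theta_h-\theta_h^2/4$. Hence $1/\theta_{h+1}\ge1/\theta_h+1/4$, and the set $\Omega=\bigcup_\ell E_\ell$ has $|\Omega|\le4/L$.

Let $Q$ be a dyadic rectangle of size $2^{-p}\times2^{-q}$, and let $\mathcal L$ be the set of leaves with $\iota(\ell)\ge p$ and $\iota'(\ell)\ge q$. We claim that
\begin{equation}\label{pack}
\int_Q\Big(\sum_{\ell\in\mathcal L}\one_{E_\ell}\Big)^2\le(1+L/2)\,|Q| .
\end{equation}
This is clear if $\mathcal L$ has at most one element. Otherwise let $u$ be the lowest common ancestor of $\mathcal L$, so that both subtrees of $u$ meet $\mathcal L$. Every vertex $v$ of the right subtree then has $\iota(v)>p$, and every vertex $v$ of the left subtree has $\iota'(v)>q$. Thus, given $Q$, the vertices below $u$ are still open independently with probability $1/2$. The sum in \eqref{pack} is at most $Z_u$, and the claim follows.

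Put $r_\ell=1-2^{-\iota(\ell)}$ and $r'_\ell=1-2^{-\iota'(\ell)}$. Let $\sigma$ be the sum over $\ell$ of the images of $\one_{E_\ell}\,dx\,dy$ under $(x,y)\mapsto(r_\ell e^{2\pi ix},r'_\ell e^{2\pi iy})$. It has mass $1$. Let $\sigma^*$ be its image under $z_2\mapsto\bar z_2$, and let $\lambda$ be normalized Lebesgue measure on $(1-2^{-N})\bT^2$. We take
$$\rho=\lambda+L^{-1/2}(\sigma+\sigma^*).$$

\subsubsection*{Part 1: the embedding constant}
The Poisson extension $f$ of $\one_\Omega$ satisfies $f\gtrsim1$ $\sigma$-almost everywhere, and $\|f\|_0^2\le4/L$. Therefore $[\rho]_{h_0}\gtrsim L^{-1/2}\cdot L$. Since $\rho$ is invariant under $z_2\mapsto\bar z_2$, inequality \eqref{sym} gives $[\rho]_{\cH_0}\gtrsim\sqrt L$.

\subsubsection*{Part 2: the test}
Let $\Pi$ have base $I\times J$, and suppose that $\rho(\Pi)>0$. Then both heights of $\Pi$ are at least $2^{-N}$, so $\rho(\Pi)\ge\lambda(\Pi)=|I||J|$. Clearly $\cE_0[\lambda|\Pi]\le|I||J|$. By symmetry, it remains to show that $\cE_0[\sigma|\Pi]\lesssim L|I||J|$. We have
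$$\cE_0[\sigma|\Pi]^{1/2}\le\Big\|\sum_\ell(P_{r_\ell}\otimes P_{r'_\ell})*\one_{E_\ell\cap(I\times J)}\Big\|_2 .$$
Choose $p$ and $q$ with $|I|\le2^{-p}<2|I|$ and $|J|\le2^{-q}<2|J|$. A term with $\iota(\ell)<p$ has norm at most
$$|I|\,\|P_{r_\ell}\|_2\,|J|^{1/2}\lesssim2^{\iota(\ell)/2}|I||J|^{1/2}.$$
The numbers $\iota(\ell)$ are distinct, so these norms add up to $O\big((|I||J|)^{1/2}\big)$. The same holds for the terms with $\iota'(\ell)<q$.

The remaining leaves form the set $\mathcal L$. By duality and the maximal theorem, as in Lemma \ref{compare}, their contribution is $\lesssim\|\sum_{\ell\in\mathcal L}\one_{E_\ell\cap(I\times J)}\|_2$. Cover $I\times J$ by at most four rectangles $Q$ and apply \eqref{pack}. This gives the bound $O\big((L|I||J|)^{1/2}\big)$ and proves \eqref{polar}.
\end{proof}

\begin{remark}\label{glue}
Suppose that the measures $\mu_i$, $i\ge1$, have bounded masses, satisfy a box condition with a common constant $C$, and have embedding constants $\gtrsim4^i$. Then $\mu=\sum2^{-i}\mu_i$ is finite and is not an embedding measure. It satisfies the same box condition, since for either energy $\cE$,
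$$\cE[\mu|S]^{1/2}\le\sum_i2^{-i}\big(C\mu_i(S)\big)^{1/2}\le\big(C\mu(S)\big)^{1/2}.$$
\end{remark}

If $m\ge2$, apply Remark \ref{glue} to the measures $\rho_{16^i}\times\delta_0\times\dots\times\delta_0$. This completes the proof of Theorem \ref{main}.

\section{From the Hardy space to the weighted Dirichlet spaces}\label{transfer}

Let $A$ be a heavy set. We shall see that restricting functions to the discs $\{\zeta t:\zeta\in\bD\}$, for $t$ in a suitable Cantor subset of $\bT^A$, makes the variables in $A$ act as one Hardy variable. For a multi-index $n\ge0$ indexed by $A$, put $|n|=\sum_{j\in A}n_j$ and $c_n=\prod_{j\in A}(n_j+1)^{-s_j}$.

\begin{lemma}\label{tau}
Let $A$ be a minimal heavy set. There is a probability measure $\tau$ on $\bT^A$ such that for all $k\ge0$ and $\vf\in L^2(\tau)$,
\begin{equation}\label{UL}
\sum_{|n|=k}c_n|\widehat{\vf\tau}(n)|^2\lesssim\|\vf\|^2_{L^2(\tau)},\qquad\sum_{|n|=k}c_n|\hat\tau(n)|^2\gtrsim1 .
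\end{equation}
\end{lemma}

\begin{proof}
If $A=\{j\}$, then $s_j=0$ and $\tau=\delta_1$ works. Otherwise minimality gives $0<s_j<1$ for all $j\in A$. Fix $j_0\in A$, and put
$$a=1-s_{j_0},\qquad b=\sum_{j\in A\setminus\{j_0\}}(1-s_j),\qquad\delta=a+b-1 .$$
Then $0<a,b<1$ and $0\le\delta<1$.

Let $\tau_0$ be a probability measure on $[0,1/10]$ with $\tau_0([u-r,u+r])\asymp r^\delta$ for $u\in\operatorname{supp}\tau_0$ and $0<r\le1$. We may take a self-similar Cantor measure, or a point mass if $\delta=0$. Let $\tau$ be its image under the map given by $t_{j_0}=e^{iu}$ and $t_j=e^{-iu}$ for $j\neq j_0$.

Write $p=n_{j_0}$ and $q=|n|-p$. Then $\widehat{\vf\tau}(n)=\widehat{\vf\tau_0}(p-q)$. For fixed $p$ and $q$, the sum of the $c_n$ is comparable to $(p+1)^{a-1}(q+1)^{b-1}$, because all the numbers $1-s_j$ are positive. So the first sum in \eqref{UL} is comparable to
\begin{equation}\label{pq}
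\sum_{p+q=k}(p+1)^{a-1}(q+1)^{b-1}|\widehat{\vf\tau_0}(p-q)|^2 .
\end{equation}

Let $F_M(u)=\sum_{|j|<M}(1-|j|/M)e^{iju}$ be the Fej\'er kernel. Since $0\le F_M(u)\lesssim M(1+M|u|)^{-2}$ for $|u|\le\pi$, we have $\int F_{2M}(u-u')\,d\tau_0(u')\lesssim M^{1-\delta}$. By Schur's test, the sum of $|\widehat{\vf\tau_0}(j)|^2$ over any $M$ consecutive integers $j$ is $\lesssim M^{1-\delta}\|\vf\|^2$. Therefore the terms of \eqref{pq} with $p\le q$ and $2^i\le p+1<2^{i+1}$ add up to
$$\lesssim2^{i(a-1)}(k+1)^{b-1}2^{i(1-\delta)}\|\vf\|^2=\Big(\frac{2^i}{k+1}\Big)^{1-b}\|\vf\|^2 .$$
As $b<1$, the sum over $2^i\le k+1$ is $\lesssim\|\vf\|^2$. The terms with $p>q$ are treated in the same way, using $a<1$. This proves the upper estimate.

For the lower estimate take $\vf=1$, and write $k=2M+\epsilon$ with $\epsilon\in\{0,1\}$. All the weights in \eqref{pq} are at least $(k+1)^{\delta-1}$. The difference $p-q$ takes all the values $2j+\epsilon$ with $|j|\le M$, and
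$$\sum_{|j|\le M}|\hat\tau_0(2j+\epsilon)|^2\ge\iint F_{M+1}\big(2(u-u')\big)\cos\big(\epsilon(u-u')\big)\,d\tau_0(u)\,d\tau_0(u')\gtrsim(M+1)^{1-\delta}.$$
In the last step we used that the integrand is nonnegative, and that it is $\gtrsim M+1$ when $|u-u'|\le1/(2M+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holo}]
Let $A_1$ and $A_2$ be disjoint minimal heavy sets. For the moment we work only in the variables $A_1\cup A_2$. Let $\tau=\tau_1\times\tau_2$ be the product of the two measures from Lemma \ref{tau}, and let $\rho=\rho_L$. Let $\mu$ be the image of $\rho\times\tau$ under
$$\Psi(\zeta,t)=z,\qquad z_j=\zeta_it_j\quad\text{for }j\in A_i,\ i=1,2 .$$

Let $\Phi\in L^2(\rho\times\tau)$, $\Phi_t=\Phi(\cdot,t)$ and $\nu=\Psi_*\big(\Phi\cdot(\rho\times\tau)\big)$. For $n\ge0$ put $k=(|n_{A_1}|,|n_{A_2}|)$. Then
\begin{equation}\label{coef}
\hat\nu(n)=\int\bar t^{\,n}\,\widehat{\Phi_t\rho}(k)\,d\tau(t).
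\end{equation}
The upper estimate in \eqref{UL} passes to tensor products. Applying it for each $k$ and summing over $k$, we get
\begin{equation}\label{upper}
\cE_s^+[\nu]\lesssim\int\cE_0^+[\Phi_t\rho]\,d\tau(t).
\end{equation}

Let $S=\prod S(I_j)$ be a box and take $\Phi=\one_S\circ\Psi$, so that $\nu=\mu|S$. Then $\Phi_t$ is the indicator of
$$\bigcap_{j\in A_1}\bar t_jS(I_j)\ \times\ \bigcap_{j\in A_2}\bar t_jS(I_j).$$
This set is a disjoint union of at most $d^2$ polar rectangles. By \eqref{polar}, $\cE_0^+[\Phi_t\rho]\lesssim\int\Phi_t\,d\rho$. So \eqref{upper} gives $\cE_s^+[\mu|S]\lesssim\mu(S)$.

Next take $\Phi=\psi(\zeta)$. Then $\nu=\vf\mu$ for some $\vf$ with $\|\vf\|_{L^2(\mu)}\le\|\psi\|_{L^2(\rho)}$. By \eqref{coef} and the lower estimate in \eqref{UL}, $\cE_s^+[\vf\mu]\gtrsim\cE_0^+[\psi\rho]$. Hence \eqref{dual} gives
$$[\mu]_{\cH_s}\gtrsim[\rho]_{\cH_0}\gtrsim\sqrt L .$$

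Now choose $\lfloor\kappa(s)/2\rfloor$ pairs of minimal heavy sets, all disjoint. Take the product of the corresponding measures, with $\delta_0$ in each unused variable. Energies and masses of boxes multiply, so the product satisfies \eqref{holbox} with a constant independent of $L$. Testing on tensor products shows that its embedding constant is $\gtrsim L^{\frac12\lfloor\kappa(s)/2\rfloor}$.

This measure is supported in $r\overline{\bD}{}^d$ whenever $1-r\le2^{-N}$, where $N=2^{L+1}-2$. The largest such $L$ is comparable to $\log\log\frac1{1-r}$. Multiplying the measure by a small constant proves the second assertion. The first follows from Remark \ref{glue} with $L=16^i$.
\end{proof}

\begin{remark}
The two estimates above show that $[\Psi_*(\rho\times\tau)]_{\cH_s}\asymp[\rho]_{\cH_0}$ for every finite measure $\rho$ on $\bD^2$. So when $\kappa(s)\ge2$, any description of the Carleson measures for $\cH_s$ contains a description of those for $H^2(\bD^2)$. For the latter, Chang's condition has recently been shown not to be necessary \cite{LPR}.
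\end{remark}

\end{document}
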